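\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\hh}{\hat{h}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bo}{\mathbf{o}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rmk}[theorem]{Remark}

\begin{document}
\title[Integral points on quadratic twists]{An improved rank bound for integral points on quadratic twists of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E_D:y^2=x^3+D^2Ax+D^3B$, with $D$ squarefree, be a quadratic twist of an elliptic curve $E/\Q$, and let $r$ be the rank of $E_D$. We show that $E_D$ has $\ll 1.618^r$ integral points once $|D|$ exceeds a bound polynomial in the height of $E$. The implied constant is absolute and effective. The best base previously known was $4$, and $3.8$ for congruent number curves. The base $1.618$ also holds for $S$-integral points on every quasi-minimal curve over $\Q$, up to a factor exponential in $|S|$ and in the number of primes of split multiplicative reduction. The proof uses a positive definite gap principle, linear programming for spherical codes, and a many-point inequality of Vojta type.
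\end{abstract}

\maketitle

\section{Introduction}

Consider an elliptic curve
\begin{equation}\label{curve}
E:y^2=x^3+Ax+B,\qquad A,B\in\Z,
\end{equation}
with discriminant $\Delta=-16(4A^3+27B^2)$, height $H(E)=\max\{|A|^3,B^2\}$ and Mordell--Weil rank $r$. It has finitely many integral points, by Siegel's theorem \cite{Sie29}. Call \eqref{curve} \emph{quasi-minimal} if no prime $p$ satisfies both $p^4\mid A$ and $p^6\mid B$. For such equations, a conjecture of Lang \cite{Lan78} predicts that $|E(\Z)|\le C^{1+r}$ with $C$ absolute.

Silverman \cite{Sil87} obtained such a bound with $C$ depending on the number of primes in the denominator of the $j$-invariant, and Hindry and Silverman \cite{HS88} with $C$ depending on the Szpiro ratio. Amoyal \cite{Amo26} has recently treated further families. Small bases are available if one allows a factor depending on $\Delta$. The bounds of Helfgott and Venkatesh \cite{HV06} and of Alp\"oge and Ho \cite{AH18} are, respectively,
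\begin{equation}\label{earlier}
|E(\Z)|\ll C^{\omega(\Delta)}(\log|\Delta|)^2\,1.34^r
\qquad\text{and}\qquad
|E(\Z)|\ll C^{\omega_2(\Delta)}\,2^r.
\end{equation}
Here $\omega(\Delta)$ counts the primes dividing $\Delta$, and $\omega_2(\Delta)$ those whose square divides $\Delta$.

Our subject is the family of quadratic twists
\[E_D:y^2=x^3+D^2Ax+D^3B,\qquad D\text{ squarefree}.\]
The extra factors in \eqref{earlier} are unbounded in this family, and the problem is to find the smallest base for which they can be dropped. Gross and Silverman \cite{GS95} gave a base of order $10^9$, which Chi, Lai and Tan \cite{CLT05} lowered to about $25$. Chan \cite{Cha22} reached $3.8$ for the congruent number curves. Choi \cite{Cho25} then showed, for every $E$, that
\[|E_D(\Z)|\ll 4^{\operatorname{rank}E_D(\Q)}\qquad\text{for } D\ge D(A,B),\]
with an absolute implied constant. To our knowledge this remains the best bound of its kind, and it is the one used in the recent paper \cite{Cho26}. We replace $4$ by $1.618$.

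\begin{theorem}\label{main}
There is an absolute, effectively computable constant $C$ with the following property. Let $E$ be given by \eqref{curve}, let $D$ be a squarefree integer of either sign, and let $r$ be the rank of $E_D(\Q)$. Then
\[|E_D(\Z)|\le C\cdot 1.618^r\qquad\text{if } |D|\ge (2H(E))^C,\]
and $|E_D(\Z)|\le C^{\omega(\Delta)}\,1.618^r$ for every $D$. Here $\Delta$ is the discriminant of the fixed curve $E$.
\end{theorem}

Theorem~\ref{main} follows from a result about all elliptic curves over $\Q$. Write $\Delta=u^{12}\Delta_{\min}$, where $\Delta_{\min}$ is the minimal discriminant and $u$ is a positive integer, and put $n_p=\ord_p\Delta_{\min}$. Let $T$ be the set of primes of split multiplicative reduction with $n_p\ge3$. For a finite set $S$ of primes, let $E(\Z_S)$ be the set of $S$-integral solutions of \eqref{curve}.

\begin{theorem}\label{general}
There are absolute, effectively computable constants $C,\eta>0$ such that
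\[|E(\Z_S)|\le C^{1+|S|}\,1.618^r\]
for every curve \eqref{curve} and every finite set $S$ of primes satisfying
\begin{equation}\label{hyp}
u\prod_{p\in T\setminus S}p^{n_p}\le 6H(E)^\eta.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
If \eqref{curve} is quasi-minimal, then $|E(\Z_S)|\le C^{1+|S\cup T|}\,1.618^r$ for every $S$. In particular, $|E(\Z)|\le C\cdot1.618^r$ for every quasi-minimal curve whose $j$-invariant has cubefree denominator.
\end{corollary}
\begin{proof}
A minimal model gives the integral equation $y^2=x^3-27c_4x-54c_6$, of discriminant $6^{12}\Delta_{\min}$. Hence $u\le6$ for a quasi-minimal equation, and \eqref{hyp} holds for the set $S\cup T$. For the last assertion, note that $n_p=-\ord_p j$ when $p\in T$.
\end{proof}

The last assertion covers all congruent number curves, and all curves $y^2=x^3+k$ with $k$ free of sixth powers. In two situations our method gives a smaller base. The second improves the base $2$ in \eqref{earlier}.

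\begin{theorem}\label{smaller}
There is an absolute, effectively computable constant $C$ such that the following hold for every curve \eqref{curve}.
\begin{enumerate}[(a)]
\item If $D$ is squarefree and $|D|\ge(2H(E))^C$, then $Dy^2=x^3+Ax+B$ has at most $C\cdot1.42^{\operatorname{rank}E_D(\Q)}$ integral solutions.
\item $|E(\Z)|\le C^{1+\omega_2(\Delta)}\,1.42^r$.
\end{enumerate}
\end{theorem}

\begin{rmk}
One would like to replace $1.618$ by any number greater than $1$, and to remove $T$ from Corollary~\ref{cor}, which would give Lang's conjecture. We prove neither statement. Our base is a rounding of $\sqrt{3/2}\cdot1.3208\ldots$, where $1.3208\ldots$ is the Kabatiansky--Levenshtein base for the angle $60^\circ$.
\end{rmk}

For the proof, put $h_E=\log(3H(E))$ and take a large absolute constant $\kappa$. We split the points according to their canonical height:
\begin{align*}
E(\Z_S)_{small}&=\{P\in E(\Z_S):\hh(P)\le\kappa h_E\},\\
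E(\Z_S)_{large}&=\{P\in E(\Z_S):\hh(P)>\kappa h_E\}.
\end{align*}
In \cite{Cho25}, the smallest points are sorted into cosets of $4E_D(\Q)$. The largest are sorted into cosets of $3E_D(\Q)$, following Alp\"oge \cite{Alp14} and Chan \cite{Cha22}. These steps cost $4^r$ and $3^r$, so both must be avoided.

For small points we start from the gap principle in terms of local heights, as developed in \cite{Sil87,GS95,Hel04,HV06}. We do not sort the points by their components at the primes dividing $D$. Instead we use the fact that the contribution of these primes to $\hh(P-Q)$ is a positive definite kernel in $P$ and $Q$. Individual pairs need not be well separated, but the linear programming method of \cite{DGS77,KL78} applies as if they were.

For large points we use the method of Vojta and Faltings \cite{Voj91,Fal91}, which Farhi \cite{Far06} made explicit on powers of an elliptic curve. The cost of this method is the number of cones needed to cover $E(\Q)\otimes\R$. We prove a version valid for cones of half-angle almost $45^\circ$, so that $O(1.42^r)$ cones suffice.

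\section{Notations}

Until Section~\ref{sec:proofs}, $E$ is an arbitrary curve \eqref{curve}; in the application it will be the twist itself. We keep the notation $r,u,n_p,T,h_E$ of the introduction, and we put $\Sigma=S\cup\{\infty\}$. Note that $h_E>1$ and $\log u\ll h_E$. We fix
\[\epsilon=\tfrac1{2000},\qquad c=\tfrac12+5\epsilon.\]
The small constant $\eta$ is chosen in Section~\ref{sec:small}, and the large constant $\kappa$ in Sections~\ref{sec:dioph} and~\ref{sec:large}. Constants implied by $O$ and $\ll$ are absolute and do not depend on $\eta$ or $\kappa$. The constants $C_1,C_2,\ldots$ may depend on $\eta$ and $\kappa$, but on nothing else. All of them are effective.

We write $h$ for the logarithmic Weil height, and we normalize the canonical height by $\hh(P)=\lim_k4^{-k}h(x(2^kP))$. By \cite{Sil90},
\begin{equation}\label{compare}
\hh(P)=h(x(P))+O(h_E).
\end{equation}
We regard $E(\Q)\otimes\R$ as a Euclidean space with $\|P\|^2=\hh(P)$.

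The \emph{length} of a polynomial is the sum of the absolute values of its coefficients. For a triple $\bx$ of complex numbers, $|\bx|$ is the maximum norm. We shall twice use that there are at most $2^{(K+1)k}$ tuples of $k$ non-negative integers with sum at most $Kk$.

\section{Preliminary lemmas}

Let $\lambda_v$ be twice the N\'eron local height of \cite[Chapter~VI]{Sil94}, so that $\hh=\sum_v\lambda_v$ on $E(\Q)\setminus\{O\}$. Let $x'$ be the first coordinate on a global minimal model. Then $x-u^2x'$ is an integer constant. For a prime $p$, put
\[\delta_p(P)=\log^+|x'(P)|_p,\qquad m_p=\tfrac16n_p\log p,\qquad \Phi_p=E(\Q_p)/E_0(\Q_p),\]
where $E_0(\Q_p)$ is the group of points with nonsingular reduction on the minimal model. Recall that $|\Phi_p|\le4$ unless the reduction is split multiplicative, and that $|\Phi_p|\le2$ if it is non-split multiplicative.

\begin{lemma}\label{table}
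We have $\lambda_p=\delta_p+\phi_p$, where $\phi_p=m_p-c_p\log p$ for a function $c_p$ on $\Phi_p$. Here $c_p(0)=0$, and the values of $c_p$ on nonzero elements are as follows.
\[\begin{array}{c|c|c|c|c|c|c}
\text{type}&\mathrm{I}_k&\mathrm{III}&\mathrm{IV}&\mathrm{I}_k^*&\mathrm{IV}^*&\mathrm{III}^*\\ \hline
c_p&i(k-i)/k&1/2&2/3&1\text{ or }1+k/4&4/3&3/2\\ \hline
n_p&k&\ge3&\ge4&\ge k+6&\ge8&\ge9
\end{array}\]
For $\mathrm I_k$, the integer $0<i<k$ labels the component. For $\mathrm I_k^*$, the value is $1$ on the near component, which has order $2$, and $1+k/4$ on the two far components.
\end{lemma}
\begin{proof}
The values of $c_p$ follow from \cite[Theorem~5.2]{Sil88} and are tabulated in \cite{CPS06}. For the last row, see \cite[\S IV.9 and \S IV.11]{Sil94}.
\end{proof}

The next lemma adds the real place and collects the estimates we need. Partitions as in (d) are also used in \cite{GS95,HV06}.

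\begin{lemma}\label{local}
One can define $m_\infty\ge0$ and functions $\phi_\infty$ and $\delta_\infty\ge0$ so that the following hold for all places $v$ and all distinct $P,Q\in E(\Q)\setminus\{O\}$.
\begin{enumerate}[(a)]
\item $\hh(P)=\sum_v(\delta_v(P)+\phi_v(P))+O(1)$, and $|\phi_v|\le m_v$.
\item $\sum_vm_v=\frac16h_E-2\log u+O(1)$.
\item $\delta_v(P-Q)\ge\min\{\delta_v(P),\delta_v(Q)\}$ for finite $v$. For $v=\infty$ this holds up to $O(1)$.
\item For $0<\eta<1$, the set $E(\Q)$ has a partition, depending on $v$, into at most $7/\eta$ parts, such that $\phi_v(P-Q)\ge(1-\eta)m_v$ when $P$ and $Q$ lie in the same part.
\item $|\delta_p(P)-\log^+|x(P)|_p|\le2\ord_p(u)\log p$ for each prime $p$, and
\[\sum_v\bigl|\delta_v(P)-\log^+|x(P)|_v\bigr|\ll h_E.\]
\end{enumerate}
\end{lemma}
\begin{proof}
Write $E(\CC)=\CC^*/q^\Z$ with $|q|\le e^{-\pi\sqrt3}$. Represent $P$ by $z\in\CC^*$ with $|z|=|q|^\alpha$ and $-\frac12<\alpha\le\frac12$. Put
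\[m_\infty=-\tfrac16\log|q|,\quad \phi_\infty(P)=m_\infty(1-6|\alpha|+6\alpha^2),\quad \delta_\infty(P)=2\log^+\frac1{|1-z|}.\]
The product expansion \cite[Theorem~VI.3.4]{Sil94} gives $\lambda_\infty=\delta_\infty+\phi_\infty+O(1)$ for $\alpha\ge0$. The same follows for $\alpha<0$, because $\lambda_\infty$ is even. Together with Lemma~\ref{table}, this proves (a). Part (b) follows from $6m_\infty=\log^+|j|+O(1)$ and $|\Delta|\max\{1,|j|\}\asymp H(E)$.

For finite $v$, part (c) expresses the fact that the filtration of the formal group consists of subgroups. For $v=\infty$, suppose that $|1-z|$ and $|1-z'|$ are at most $\rho\le\frac12$. Then $\frac13\le|z/z'|\le3$, so $z/z'$ is the chosen representative of $P-Q$. Moreover $|1-z/z'|\le4\rho$. This proves (c).

Suppose that $v=\infty$ or that $v$ is split multiplicative. Then $\phi_v=m_v(1-6a+6a^2)$, where $a$ is the distance from $0$ of the value of a homomorphism $E(\Q)\to\R/\Z$. Cutting $\R/\Z$ into $\lceil6/\eta\rceil$ equal arcs gives (d). At any other place, take the fibres of $E(\Q)\to\Phi_p$.

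The first assertion of (e) follows from $x-u^2x'\in\Z$. Thus the finite places contribute $O(h_E)$ to the sum in (e). So does the real place, since (a), (b) and \eqref{compare} give $\sum_v\delta_v(P)=h(x(P))+O(h_E)$.
\end{proof}

A function on a finite abelian group is \emph{positive definite} if it is a non-negative combination of characters. The following lemma is what allows us to leave the bad primes unsorted.

\begin{lemma}\label{posdef}
If $p\notin T$, then $\phi_p-\frac14m_p$ is positive definite on $\Phi_p$.
\end{lemma}
\begin{proof}
Call a function $\phi$ on $\Phi_p$ admissible if $\phi-\frac14\phi(0)$ is positive definite. Non-negative combinations of admissible functions are admissible. The constant $1$ is admissible, and so is $1+3\chi$ for any character $\chi$. Since $|\Phi_p|\le4$, the indicator function $\mathbf 1_0=|\Phi_p|^{-1}\sum_\chi\chi$ of the identity is admissible too.

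We must show that $\phi_p$ is admissible. This is clear if $\Phi_p$ is trivial. Otherwise Lemma~\ref{table} gives
\[\frac{\phi_p}{\log p}=\begin{cases}
\frac k{24}(1+3\chi)&\text{for type }\mathrm I_k,\\[2pt]
\frac{n_p-k-6}6+\mathbf 1_0+\frac k{24}(1+3\chi)&\text{for type }\mathrm I_k^*,\\[2pt]
\left(\frac{n_p}6-c'\right)+c'\,\mathbf 1_0&\text{for types }\mathrm{III},\mathrm{IV},\mathrm{IV}^*,\mathrm{III}^*.
\end{cases}\]
In the first case $|\Phi_p|=2$, because $p\notin T$, and $\chi$ is the nontrivial character. In the second, $\chi$ is the character equal to $-1$ exactly on the far components. In the third, $c'$ is the nonzero value of $c_p$. All coefficients are non-negative by the last row of the table.
\end{proof}

\section{Spherical codes}

We need one covering estimate and one packing estimate. The first is due to Rogers.

\begin{theorem}\label{rogers}
For $1\le\rho\le2$, a ball of radius $\rho$ in $\R^r$ can be covered by $\ll(r+1)^{5/2}\rho^r$ closed balls of radius $1$.
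\end{theorem}
\begin{proof}
For $r\ge9$ this is contained in \cite[Theorem~3]{Rog63}. For $r<9$ it is trivial.
\end{proof}

When all $w_i$ vanish, the next proposition is the bound of Kabatiansky and Levenshtein \cite{KL78} for the angle $60^\circ$. Their method tolerates the extra term, whatever the dimension of the space containing the $w_i$.

\begin{proposition}\label{lp}
Let $y_1,\ldots,y_N$ be unit vectors in $\R^d$, not necessarily distinct. Let $w_1,\ldots,w_N$ be vectors in any Euclidean space, with $\|w_i\|^2\le4$. Suppose that
\[\|y_i-y_j\|^2\ge1+\langle w_i,w_j\rangle\qquad(i\ne j).\]
Then $N\ll1.321^d$.
\end{proposition}
\begin{proof}
By enlarging $d$, we may assume that it exceeds any given absolute constant. Let $p_0=1,p_1,\ldots$ be the orthonormal Gegenbauer polynomials for the probability measure $\varpi$ proportional to $(1-t^2)^{(d-3)/2}dt$ on $[-1,1]$. Say that a polynomial $f$ is of \emph{positive type} if $f(\langle y,y'\rangle)$ is a positive semidefinite kernel on the unit sphere. We use the following standard facts; see \cite{DGS77,KL78}. A polynomial is of positive type if and only if it is a non-negative combination of the $p_k$. The number $p_k(1)^2$ is the dimension of the space of spherical harmonics of degree $k$. Finally,
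\[tp_k=a_{k+1}p_{k+1}+a_kp_{k-1},\qquad a_k=\sqrt{\frac{k(k+d-3)}{(2k+d-2)(2k+d-4)}}.\]

Put $\gamma=0.0774$ and $a=\sqrt{\gamma(1+\gamma)}/(1+2\gamma)$. Then $a>\frac14$ by Appendix~\ref{app}. Fix an integer $b\ge2$ and a number $\tau>0$ with $2a\cos(\pi/b)>\frac12+\tau$. Let
\[\ell=\lfloor\gamma d\rfloor,\qquad g=\sum_{k=1}^{b-1}\sin(\pi k/b)\,p_{\ell-k}.\]
As $d\to\infty$, we have $a_{\ell-k}\to a$ for $0\le k\le b$. The recurrence and the identity
\[\sin\frac{\pi(k-1)}b+\sin\frac{\pi(k+1)}b=2\cos\frac\pi b\,\sin\frac{\pi k}b\]
therefore show that $(t-\frac12-\tau)g$ is of positive type for large $d$. So is $g$.

Write $t_{ij}=\langle y_i,y_j\rangle$. By Schur's product theorem, the matrices with entries
\[(t_{ij}-\tfrac12-\tau)g(t_{ij})^2\qquad\text{and}\qquad\langle w_i,w_j\rangle g(t_{ij})^2\]
are positive semidefinite, so the entries of each have non-negative sum. Also $g^2$ is of positive type, and its coefficient at $p_0$ is $I=\int g^2d\varpi$. Hence
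\[\tau IN^2\le\tau\sum_{i,j}g(t_{ij})^2\le\sum_{i,j}\left(t_{ij}-\tfrac12+\tfrac12\langle w_i,w_j\rangle\right)g(t_{ij})^2\le\tfrac52Ng(1)^2.\]
The last step holds because the terms with $i\ne j$ are non-positive by hypothesis. The Cauchy--Schwarz inequality now gives
\[N\ll\frac{g(1)^2}I\le\sum_{k\le\ell}p_k(1)^2\le\binom{d+\ell}\ell\le\left(\frac{(1+\gamma)^{1+\gamma}}{\gamma^\gamma}\right)^d\le1.321^d,\]
where the final inequality is checked in Appendix~\ref{app}.
\end{proof}

We pass from spheres to balls by lifting to a hemisphere, as in \cite{KL78}.

\begin{corollary}\label{ball}
Let $\mu>0$ and $1\le R\le4$. Let $x_1,\ldots,x_N\in\R^r$, and let $w_1,\ldots,w_N$ lie in any Euclidean space. Suppose that
\[\|x_i\|^2\le R\mu,\qquad\|w_i\|^2\le4\mu,\qquad\|x_i-x_j\|^2\ge\mu+\langle w_i,w_j\rangle\quad(i\ne j).\]
Then $N\ll(r+1)^{5/2}(1.321\sqrt R)^r$.
\end{corollary}
\begin{proof}
Rescale so that $\mu=1$. Cover the ball of radius $\sqrt R$ by unit balls as in Theorem~\ref{rogers}. To each $x_i$ in the unit ball with centre $z$, attach the unit vector
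\[y_i=\bigl(x_i-z,\sqrt{1-\|x_i-z\|^2}\bigr)\in\R^{r+1}.\]
Since $\|y_i-y_j\|\ge\|x_i-x_j\|$, Proposition~\ref{lp} shows that this ball accounts for $\ll1.321^r$ indices.
\end{proof}

\section{Bound for small points}\label{sec:small}

Define
\[L=\sum_{p\notin S\cup T}m_p,\qquad\beta(P)=\sum_{p\notin S\cup T}\phi_p(P)\qquad(P\in E(\Q)).\]
Then $\beta(O)=L$ and $|\beta(P)|\le L\ll h_E$.

\begin{proposition}\label{small}
Let $\eta$ be a sufficiently small absolute constant, let $\kappa\ge1$, and assume \eqref{hyp}. Then
\[|E(\Z_S)_{small}|\le C_1^{1+|S|}\,1.618^r.\]
Moreover, at most $C_1^{1+|S|}\,1.33^r$ small points $P$ satisfy $\beta(P)\le L/4$ or $\beta(P)=L$.
\end{proposition}
\begin{proof}
If $h_E<1/\eta$, then every small point has $h(x(P))\ll\kappa/\eta$, and the result is immediate. So assume that $\eta h_E\ge1$. Then \eqref{hyp} gives
\begin{equation}\label{negligible}
\log u+\sum_{p\in T\setminus S}m_p\ll\eta h_E.
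\end{equation}

We sort the small points $P$ according to three kinds of data:
\begin{itemize}
\item for each $v\in\Sigma$, the part containing $P$ in Lemma~\ref{local}(d);
\item for each $v\in\Sigma$, the integer $\lfloor|\Sigma|\delta_v(P)/(\eta h_E)\rfloor$;
\item the integer $\lfloor\beta(P)/(\eta h_E)\rfloor$.
\end{itemize}
By Lemma~\ref{local}(a) and (b), the integers of the second kind have sum $O(\kappa|\Sigma|/\eta)$. Hence there are at most $C_2^{|\Sigma|}$ classes. Fix a class $X$ and a point $P_0\in X$, and put
\[t=\sum_{v\in\Sigma}(\delta_v(P_0)+m_v)\ge0,\qquad\beta_0=\beta(P_0).\]

Let $P,Q\in X$ be distinct. Since $P$ is $S$-integral, Lemma~\ref{local}(e) gives $\sum_{p\notin S}\delta_p(P)\le2\log u$. Thus Lemma~\ref{local} and \eqref{negligible} yield
\begin{align}
\hh(P)&\le t+\beta_0+O(\eta h_E),\label{upper}\\
\hh(P-Q)&\ge t+\beta(P-Q)-O(\eta h_E),\label{lower}\\
t+L&\ge\tfrac16h_E-O(\eta h_E).\label{scale}
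\end{align}
For \eqref{lower}, we used parts (c) and (d) at the places of $\Sigma$, and $\delta_p\ge0$ elsewhere.

By Lemma~\ref{posdef}, the real matrix $(\beta(P-Q)-L/4)$, indexed by $X\cup\{O\}$, is positive semidefinite. Write it as the Gram matrix of vectors $z_P$. Then $\|z_P\|^2=3L/4$ and $\langle z_P,z_O\rangle=\beta(P)-L/4$. Suppose first that $L>0$, and let $w_P$ be the component of $z_P$ orthogonal to $z_O$. Then
\[\beta(P-Q)=\frac L4+\frac4{3L}\left(\beta(P)-\frac L4\right)\left(\beta(Q)-\frac L4\right)+\langle w_P,w_Q\rangle.\]
We have $|\beta(P)-L/4|\le3L/4$ throughout $X$. Replacing $\beta(P)$ and $\beta(Q)$ by $\beta_0$ therefore changes the right side by at most $2\eta h_E$. So \eqref{lower} becomes the gap principle
\begin{equation}\label{gap}
\hh(P-Q)\ge\mu+\langle w_P,w_Q\rangle-O(\eta h_E),\qquad \mu=t+\frac L4+\frac4{3L}\left(\beta_0-\frac L4\right)^2.
\end{equation}
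Expanding the square gives two other expressions for $\mu$:
\begin{equation}\label{identities}
\mu=t+\frac23\beta_0+\frac{(2\beta_0-L)^2}{3L}=t+\beta_0+\frac{(4\beta_0-L)(\beta_0-L)}{3L}.
\end{equation}
If $L=0$, then $\beta=0$, and the inequality in \eqref{gap} holds with $\mu=t$ and $w_P=0$. In both cases
\[\mu\ge\tfrac23(t+\beta_0),\qquad\mu\ge\tfrac14(t+L),\qquad\|w_P\|^2\le3\mu.\]

By \eqref{scale}, we have $\mu\ge h_E/25$ if $\eta$ is small. All the error terms are then $O(\eta\mu)$. By \eqref{upper} and \eqref{gap}, Corollary~\ref{ball} applies to the images of the points of $X$ in $E(\Q)\otimes\R$, with $(1-O(\eta))\mu$ in place of $\mu$ and with $R=\frac32+O(\eta)$. Since $1.321\sqrt{3/2}<1.618$, a sufficiently small $\eta$ gives $|X|\le C_3\,1.618^r$.

Finally, suppose that $X$ contains a point with $\beta\le L/4$ or $\beta=L$, and take it as $P_0$. Then $\mu\ge t+\beta_0$ by \eqref{identities}. So we may take $R=1+O(\eta)$, and $|X|\le C_3\,1.33^r$.
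\end{proof}

\section{Diophantine approximations}\label{sec:dioph}

The aim of this section is Proposition~\ref{vojta}. It says that a cone of half-angle slightly less than $45^\circ$ cannot contain a long sequence of integral points with rapidly increasing heights. Fix an integer $n$, an absolute constant, with
\begin{equation}\label{choice_n}
n\ge3/\epsilon,\qquad e^{2\epsilon^2n}\ge4(n+1).
\end{equation}

Given positive integers $N_1,\ldots,N_n$, put $\wt(\alpha)=\sum_i\alpha_i/N_i$ for $\alpha\in\Z_{\ge0}^n$. The \emph{index} of a nonzero power series in $\bt=(t_1,\ldots,t_n)$ is the least weight of an exponent occurring in it. For a section of a line bundle on a product of $n$ smooth curves, the index at a point is defined by choosing a trivialization and a local parameter on each factor. It does not depend on these choices, and multiplication by a regular function does not decrease it.

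\begin{lemma}[Roth's lemma]\label{roth}
Let $\Psi\in\Z[x_1,\ldots,x_n]$ be nonzero, of degree at most $k_i$ in $x_i$, where $k_i\ge1$, and with coefficients at most $e^W$ in absolute value. Let $\xi_1,\ldots,\xi_n\in\Q$ and $0<\sigma\le\frac12$. Suppose that $k_{i+1}\le\sigma k_i$ for $i<n$, and that
\[\min_ik_ih(\xi_i)\ge\sigma^{-1}(W+4nk_1).\]
Then the index of $\Psi$ at $(\xi_1,\ldots,\xi_n)$ with respect to $k_1,\ldots,k_n$ is at most $2n\sigma^{1/2^{n-1}}$.
\end{lemma}
\begin{proof}
See \cite[Lemma~6.3.7]{BG06}.
\end{proof}

We embed $E$ in $\mathbb P^2$ with coordinates $\bx=(X,Y,Z)$, and put $\bo=(0,1,0)$. A triple of functions \emph{represents} a map to $E$ if it gives projective coordinates for that map wherever it is nonzero.

\begin{lemma}\label{laws}
There are two triples $\mathbf a_Y,\mathbf a_Z$ of forms of bidegree $(2,2)$, whose coefficients are universal polynomials in $\Z[A,B]$, which represent addition on $E$ and satisfy
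\[\mathbf a_Y(\bx,\bo)=Y\bx,\qquad\mathbf a_Z(\bx,\bo)=Z\bx.\]
\end{lemma}
\begin{proof}
Up to sign, these are the addition laws attached to the lines $Y=0$ and $Z=0$ by Bosma and Lenstra \cite{BL95}; for the first, see also \cite{RCB16}. The two identities are obtained by substituting $\bo$ in their formulas.
\end{proof}

\begin{lemma}\label{multiples}
Let $s\ge s'\ge1$ be integers. The map $(Q,Q')\mapsto sQ-s'Q'$ is represented by a triple $\mathbf b$ of integral forms of bidegree at most $(8s^2,8s'^2)$ and length $\exp(O(s^2h_E))$, with $\mathbf b(\bo,\bo)=\bo$.
\end{lemma}
\begin{proof}
Put $\mathbf m_1(\bx)=\bx$ and $\mathbf m_s=\mathbf a_Y(\mathbf m_{\lfloor s/2\rfloor},\mathbf m_{\lceil s/2\rceil})$ for $s\ge2$. Then $\mathbf m_s$ represents multiplication by $s$ and fixes $\bo$. If $s\le2^k$, induction on $k$ shows that its degree is at most $4^k$ and the logarithm of its length is at most $(4^k-1)\cdot O(h_E)$. Now take $\mathbf b=\mathbf a_Y(\mathbf m_s(\bx),\mathbf m_{s'}(-X',Y',-Z'))$.
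\end{proof}

Near $O$ we use the parameter $t=x/y$ and the parametrization $\gamma(t)=(t,1,w(t))$. Here $w\in\Z[[t]]$ is the solution without constant term of
\[w=t^3+Atw^2+Bw^3.\]
If $|x(P)|_p>1$, then $P=\gamma(t(P))$ in $E(\Q_p)$ and $|t(P)|_p=|x(P)|_p^{-1/2}$.

Put $\rho=1/(4\max\{|A|,|B|\})$. For complex $|t|\le\rho$, the right side of the equation above is a contraction of the disc $|w|\le\rho$. Hence $\gamma$ is holomorphic on $|t|<\rho$, with $|\gamma|\le1$. If $\log|x(P)|$ exceeds a suitable absolute multiple of $h_E$, then $|t(P)|\le2|x(P)|^{-1/2}<\rho$ and $|1/y(P)|\le\rho$. In that case $P=\gamma(t(P))$ in $E(\CC)$, by uniqueness of the fixed point.

\begin{proposition}\label{vojta}
Let $\kappa$ be a sufficiently large absolute constant. Let $\theta_v\ge0$, for $v\in\Sigma$, satisfy $\sum_v\theta_v\ge1-\epsilon$, and let $z\in E(\Q)\otimes\R$ be a unit vector. Then there are no points $P_1,\ldots,P_n\in E(\Q)$ such that
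\begin{enumerate}[(i)]
\item $\hh(P_1)\ge\kappa h_E$, and $\hh(P_{i+1})\ge\kappa\hh(P_i)$ for $i<n$;
\item $\log^+|x(P_i)|_v\ge\theta_v\hh(P_i)$ for all $i$ and all $v\in\Sigma$;
\item $\langle P_i,z\rangle\ge\sqrt c\,\|P_i\|$ for all $i$.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that such points exist. After decreasing the $\theta_v$, we may assume that $\sum_v\theta_v=1-\epsilon$. Write $h_i=\hh(P_i)$. Take $K$ so large that the integers $s_i=\lceil\sqrt{K/h_i}\rceil$ satisfy
\[K\le s_i^2h_i\le(1+\epsilon)K.\]
Let $d$ be a large integer, which will cancel at the end. Put
\[N_i=3(n+1)ds_i^2,\qquad U=3(n+1)dK,\qquad\iota=(\tfrac12-\epsilon)n.\]
Indices are taken with respect to $N_1,\ldots,N_n$. By (i),
\begin{equation}\label{sizes}
U\le N_ih_i\le2U,\qquad N_{i+1}\le2N_i/\kappa,\qquad 1\le N_1h_E\le2U/\kappa.
\end{equation}

\medskip\noindent\emph{Step 1: an auxiliary section.}
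Let $\pi_i:E^n\to E$ be the projections, and put $\pi_{ij}=s_i\pi_i-s_j\pi_j$ for $i<j$. Let $e$ run over all the labels $i$ and $ij$, and put $d_i=ds_i^2$ and $d_{ij}=d$. With $\mathcal L=\mathcal O_E(3O)$, define
\[\mathcal M=\bigotimes_e\pi_e^*\mathcal L^{d_e},\qquad\pi_0=\sum_is_i\pi_i.\]
We have the identity of quadratic forms
\begin{equation}\label{quadratic}
\sum_{i<j}(y_i-y_j)^2+\sum_iy_i^2=(n+1)\sum_iy_i^2-\Bigl(\sum_iy_i\Bigr)^2.
\end{equation}
Since $\mathcal L$ is symmetric, \eqref{quadratic} and the theorem of the cube give
\[\mathcal M\otimes\pi_0^*\mathcal L^d\cong\mathcal N:=\bigotimes_i\pi_i^*\mathcal O_E(N_iO).\]
The bundle $\mathcal M$ is ample. By Riemann--Roch on $E^n$, the dimension of its space of sections is the determinant of the associated symmetric matrix:
\[J:=\dim H^0(\mathcal M)=\det\bigl(\operatorname{diag}(N_i)-3d(s_is_j)_{i,j}\bigr)=\frac1{n+1}\prod_iN_i.\]

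The space $H^0(\mathcal O_E(N_iO))$ has a basis whose orders of vanishing at $O$ are distinct elements of $\{0,\ldots,N_i\}$. Take tensor products of these bases. We find that the sections of $\mathcal N$ of index at least $\iota$ at the origin form a subspace of codimension at most
\[\#\Bigl\{\alpha\in\prod_i\{0,\ldots,N_i\}:\wt(\alpha)<\iota\Bigr\}\le e^{-2\epsilon^2n}\prod_i(N_i+1)\le2e^{-2\epsilon^2n}\prod_iN_i\le\frac J2.\]
Here we used Hoeffding's inequality, then $N_i\ge3n$, and then \eqref{choice_n}. Multiplication by $\pi_0^*Y^d$, which does not vanish at the origin, embeds $H^0(\mathcal M)$ in $H^0(\mathcal N)$ and preserves the index there. So the sections of $\mathcal M$ of index at least $\iota$ at the origin also have codimension at most $J/2$.

The map $(\pi_e)_e$ embeds $E^n$ in $\prod_e\mathbb P^2$. By Serre's vanishing theorem, for large $d$ the monomials of multidegree $(d_e)_e$ span $H^0(\mathcal M)$. Choose $J$ of them that form a basis, and let $F$ be a linear combination of these with unknown coefficients.

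Let $\mathbf b_i=\bx_i$, and let $\mathbf b_{ij}(\bx_i,\bx_j)$ be the triple representing $\pi_{ij}$ given by Lemma~\ref{multiples}. Substituting $\bx_i=\gamma(t_i)$ gives triples $\Gamma_e\in\Z[[\bt]]^3$ with constant term $\bo$. On the complex polydisc $|t_i|<\rho$ they satisfy
\begin{equation}\label{Gamma}
|\Gamma_i|\le1,\qquad|\Gamma_{ij}|\le\exp(O(s_1^2h_E)).
\end{equation}
We require the coefficient of $\bt^\alpha$ in $F((\Gamma_e)_e)$ to vanish whenever $\wt(\alpha)<\iota$. This is a linear system with integer coefficients and rank at most $J/2$. The exponents involved have $|\alpha|:=\sum_i\alpha_i\le nN_1$. By Cauchy's inequality, \eqref{Gamma} and \eqref{sizes}, the coefficients of the system are at most $\exp(O(U/\kappa))$. Also $\log J\ll N_1\ll U/\kappa$.

Siegel's lemma now provides a nonzero integral solution $F$ of length $\exp(O(U/\kappa))$. It defines a nonzero section $f$ of $\mathcal M$, of index at least $\iota$ at the origin.

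\medskip\noindent\emph{Step 2: the index of $f$ at $\mathbf P=(P_1,\ldots,P_n)$ is at most $1$.}
Let $G$ be the polynomial $F((\mathbf b_e)_e)$ evaluated at $\bx_i=(x_i,y_i,1)$. No $\mathbf b_e$ vanishes identically on $E^n$. So, in a trivialization near $\mathbf P$, the function $G$ is the product of $f$ and a regular function that is not identically zero.

Multiply together the $2^n$ polynomials obtained from $G$ by the sign changes $y_i\mapsto\pm y_i$, and replace each $y_i^2$ by $x_i^3+Ax_i+B$. The result is a nonzero polynomial $\Psi\in\Z[x_1,\ldots,x_n]$. By Lemma~\ref{multiples}, its length is $\exp(O(U/\kappa))$, and its degree in $x_i$ is at most $k_0N_i$ for an absolute positive integer $k_0$. The point $P_i$ is not torsion, so $x-x(P_i)$ is a local parameter at $P_i$. Hence the index of $f$ at $\mathbf P$ is at most that of $\Psi$ at $(x(P_i))_i$.

We apply Lemma~\ref{roth} with $k_i=k_0N_i$ and $\sigma=(2nk_0)^{-2^{n-1}}$. By \eqref{compare} and \eqref{sizes}, we have $k_ih(x(P_i))\ge U/2$ and $k_{i+1}\le2k_i/\kappa$, while $W+4nk_1\ll U/\kappa$. So the hypotheses hold for large $\kappa$. The index of $\Psi$ is therefore at most $1/k_0$ with respect to the $k_i$, that is, at most $1$ with respect to the $N_i$.

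\medskip\noindent\emph{Step 3: a nonzero rational number.}
Let $R_e=\pi_e(\mathbf P)$, and let $\mathbf R_e=(X_e,Y_e,Z_e)$ be coprime integer coordinates for it. The equation of $E$ and \eqref{compare} give
\begin{equation}\label{coordinates}
\begin{gathered}
\gcd(Y_e,Z_e)=1,\qquad|\mathbf R_e|\le\exp(O(h_E))\max\{|Y_e|,|Z_e|\},\\
\log|\mathbf R_e|\le\tfrac32\hh(R_e)+O(h_E).
\end{gathered}
\end{equation}
For each $e$, choose $\Lambda_e$ to be one of
\[\mathbf a_Y(\mathbf R_e,\Gamma_e)/Y_e,\qquad\mathbf a_Z(\mathbf R_e,\Gamma_e)/Z_e,\]
with nonzero denominator. By Lemma~\ref{laws}, $\Lambda_e$ has constant term $\mathbf R_e$ and represents
\[\bt\longmapsto\pi_e(P_1+\gamma(t_1),\ldots,P_n+\gamma(t_n)).\]
Thus $\varphi=F((\Lambda_e)_e)\in\Q[[\bt]]$ is a Taylor expansion of $f$ at $\mathbf P$. Let $\xi\bt^\nu$ be a nonzero term of least weight in $\varphi$. By Step~2, $\wt(\nu)\le1$.

A different choice of the $\Lambda_e$ multiplies $\varphi$ by a power series with constant term $1$, and so leaves $\xi$ unchanged. We may therefore make a separate choice at each place when estimating $\xi$.

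\medskip\noindent\emph{Step 4: local estimates.}
At a prime $p$, choose denominators prime to $p$. Then $\varphi\in\Z_p[[\bt]]$, and $|\xi|_p\le1$.

Suppose moreover that $p\in S$ and $\theta_p>0$. By (ii), $-P_i=\gamma(\tau_i)$ with $|\tau_i|_p\le\exp(-\theta_ph_i/2)$. The map $t_i\mapsto P_i+\gamma(t_i)$ sends $\tau_i$ to $O$. Near $\tau=(\tau_i)_i$, the function $\varphi$ is therefore an analytic multiple of the pullback of the expansion of $f$ at the origin. By Step~1,
\begin{equation}\label{expand}
\varphi=\sum_{\wt(\alpha)\ge\iota}b_\alpha(\bt-\tau)^\alpha,\qquad\text{so}\qquad\xi=\sum_{\wt(\alpha)\ge\iota,\ \alpha\ge\nu}b_\alpha\binom\alpha\nu(-\tau)^{\alpha-\nu},
\end{equation}
with $b_\alpha\in\Z_p$. By \eqref{sizes}, these exponents satisfy $\sum_i\alpha_ih_i\ge\iota U$, whereas $\sum_i\nu_ih_i\le2U$. It follows that
\begin{equation}\label{finite}
\log|\xi|_p\le-\tfrac12\theta_p\iota U+\theta_pU\qquad(p\in S).
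\end{equation}

At the real place, choose for each $e$ the denominator of larger absolute value. By \eqref{Gamma} and \eqref{coordinates}, $|\varphi|\le M$ on the polydisc $|t_i|<\rho$, where
\[\log M=\tfrac32\sum_ed_e\hh(R_e)+O(U/\kappa).\]
Condition (iii) gives $\|\sum_is_iP_i\|^2\ge n^2cK$. Hence, by \eqref{quadratic},
\begin{equation}\label{M}
\log M\le\frac{nU}2\left(1+\epsilon-\frac{nc}{n+1}\right)+O(U/\kappa).
\end{equation}
We claim that
\begin{equation}\label{infinite}
\log|\xi|\le\log M-\tfrac12(\theta_\infty-\epsilon)\iota U+\theta_\infty U+O(U/\kappa).
\end{equation}
If $\theta_\infty\le\epsilon$, this follows from Cauchy's inequality $|\xi|\le M\rho^{-|\nu|}\le M\rho^{-N_1}$.

If $\theta_\infty>\epsilon$, put $\rho_i=2\exp(-\theta_\infty h_i/2)$. For large $\kappa$ we have $-P_i=\gamma(\tau_i)$ with $|\tau_i|\le\rho_i$, and
\[8\rho_i/\rho\le\exp(-(\theta_\infty-\epsilon)h_i/2)\le1.\]
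Thus \eqref{expand} holds over $\CC$, with $|b_\alpha|\le M(2/\rho)^{|\alpha|}$. Since $\binom\alpha\nu\le2^{|\alpha|}$ and $\sum_\alpha2^{-|\alpha|}=2^n$, we obtain
\[|\xi|\le2^nM\prod_i\rho_i^{-\nu_i}\cdot\sup_{\wt(\alpha)\ge\iota}\prod_i(8\rho_i/\rho)^{\alpha_i}.\]
This gives \eqref{infinite}.

\medskip\noindent\emph{Step 5: the product formula.}
Insert \eqref{finite}, \eqref{M} and \eqref{infinite} in $\sum_v\log|\xi|_v=0$, use $|\xi|_p\le1$ for $p\notin S$, and divide by $nU/2$. We get
\begin{align*}
0&\le1+\epsilon-\frac{nc}{n+1}-(1-2\epsilon)\left(\frac12-\epsilon\right)+\frac2n+O(1/\kappa)\\
&\le\frac12+3\epsilon-c+\frac3n+O(1/\kappa)\le-\epsilon+O(1/\kappa).
\end{align*}
This is false for large $\kappa$.
\end{proof}

\section{Bound for large points}\label{sec:large}

The estimate of this section holds for every equation \eqref{curve}. It needs neither minimality nor \eqref{hyp}.

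\begin{proposition}\label{large}
If $\kappa$ is a sufficiently large absolute constant, then
\[|E(\Z_S)_{large}|\le C_4^{1+|S|}\,1.42^r.\]
\end{proposition}
\begin{proof}
We begin with Mahler's reduction to simultaneous approximations. For a large point $P$, \eqref{compare} gives
\[(1-\tfrac\epsilon2)\hh(P)\le h(x(P))=\sum_{v\in\Sigma}\log^+|x(P)|_v\le2\hh(P).\]
Let $\theta_v$ be $\log^+|x(P)|_v/\hh(P)$, rounded down to a multiple of $\epsilon/(2|\Sigma|)$. Then $1-\epsilon\le\sum_v\theta_v\le2$, so at most $C_5^{|\Sigma|}$ tuples $(\theta_v)$ occur.

Next, by Theorem~\ref{rogers}, the unit sphere of $E(\Q)\otimes\R$ is covered by
\[\ll(r+1)^{5/2}(1-c)^{-r/2}\ll1.42^r\]
balls of radius $\sqrt{1-c}$. If a unit vector $y$ lies in such a ball with centre $z_0$, then $z_0\ne0$, and $z=z_0/\|z_0\|$ satisfies
\[\langle y,z\rangle\ge\frac{c+\|z_0\|^2}{2\|z_0\|}\ge\sqrt c.\]
Fix $(\theta_v)$ and $z$. Let $X$ be the set of large points with tuple $(\theta_v)$ and with $\langle P,z\rangle\ge\sqrt c\,\|P\|$. It suffices to prove that $|X|\le C_6$.

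Choose $P_1\in X$ of least height, then $P_2\in X$ of least height subject to $\hh(P_2)\ge\kappa\hh(P_1)$, and so on. By Proposition~\ref{vojta}, the process stops after fewer than $n$ points. The heights of the points of $X$ are therefore covered by $O(\log\kappa)$ intervals $[h_0,(1+\epsilon)h_0]$ with $h_0\ge\kappa h_E$.

Let $Q_1,\ldots,Q_k$ be distinct points of $X$ with heights in one such interval. For $i\ne j$ and large $\kappa$, Lemma~\ref{local} gives
\[\hh(Q_i-Q_j)\ge\sum_{v\in\Sigma}\min\{\log^+|x(Q_i)|_v,\log^+|x(Q_j)|_v\}-O(h_E)\ge(1-2\epsilon)h_0.\]
On the other hand,
\[\sum_{i<j}\|Q_i-Q_j\|^2=k\sum_i\|Q_i\|^2-\Bigl\|\sum_iQ_i\Bigr\|^2\le k^2(1+\epsilon-c)h_0.\]
Hence $(k-1)(\frac12-\epsilon)\le k(\frac12-4\epsilon)$, and so $k\le1/\epsilon$.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{general}]
Fix $\kappa$ as in Proposition~\ref{large} and $\eta$ as in Proposition~\ref{small}, and add the two bounds.
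\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $u$, $n_p$ and $T$ refer to $E_D$, and let $\Delta$ be the discriminant of $E$. Since $u^{12}\mid D^6\Delta$ and $D$ is squarefree, we have $u^6\mid\Delta$. The curves $E$ and $E_D$ have the same $j$-invariant, so $n_p=-\ord_pj\le\ord_p\Delta$ for $p\in T$. Therefore
\[u\prod_{p\in T}p^{n_p}\le\Delta^2\le(496H(E))^2,\qquad H(E_D)=D^6H(E).\]
If $|D|\ge(2H(E))^C$ with $C$ large, then $E_D$ satisfies \eqref{hyp} with $S=\emptyset$. Theorem~\ref{general} gives the first bound.

For arbitrary $D$, let $S$ be the set of primes dividing $\Delta$. It contains $2$, the set $T$, and the primes dividing $u$. Let $E'$ be the quasi-minimal equation for $E_D$. It is reached by a substitution $(x,y)\mapsto(x/u_0^2,y/u_0^3)$ with $u_0\mid u$, which injects $E_D(\Z)$ into $E'(\Z_S)$. Corollary~\ref{cor} gives the second bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{smaller}]
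(a) As above, $E_D$ satisfies \eqref{hyp} with $S=\emptyset$. A solution $(x,y)$ gives the point $P=(Dx,D^2y)\in E_D(\Z)$. Suppose that $p\mid D$ and $p\nmid6\Delta$. Then $E_D$ is minimal of type $\mathrm I_0^*$ at $p$, and $P$ has singular reduction. By Lemma~\ref{table}, $m_p=\log p$ and $\phi_p(P)=0$. Also $m_p=0$ for $p\nmid6D\Delta$. Hence
\[\beta(P)\le\sum_{p\mid6\Delta}m_p\le2\log|6\Delta|,\qquad L\ge\log|D|-\log|6\Delta|.\]
So $\beta(P)\le L/4$ if $C$ is large. Now apply the second assertion of Proposition~\ref{small}, together with Proposition~\ref{large}.

(b) Let $S$ be the set of primes with $p^2\mid\Delta$. Then $E(\Z)$ injects into $E'(\Z_S)$, where $E'$ is the quasi-minimal equation for $E$. Since $T\subseteq S$, the curve $E'$ satisfies \eqref{hyp}. For $p\notin S$ the group $\Phi_p$ is trivial, so $\beta(P)=L$ for every $P$. The same two propositions complete the proof.
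\end{proof}

\appendix
\section{Numerical calculations}\label{app}

Let $\gamma=0.0774$. The inequality $\sqrt{\gamma(1+\gamma)}/(1+2\gamma)>\frac14$ in Proposition~\ref{lp} is equivalent to $(1+2\gamma)^2>\frac43$, and $1.1548^2=1.33356304$. The last step of that proposition uses
\[(1+\gamma)\log(1+\gamma)-\gamma\log\gamma<0.080322+0.198050<0.27838<\log1.321.\]
Proposition~\ref{small} uses
\[\tfrac32\cdot1.321^2=2.6175615<2.617924=1.618^2.\]
Proposition~\ref{large} uses $(1-c)^{-1}=1/0.4975<2.011<1.42^2$.

\end{document}
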